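# Parabolic character sheaves and a central idempotent

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $G$ be a symplectic group over an algebraic closure of a finite field. To a set $J$ of simple reflections, Lusztig [L04, L06] attached a convolution algebra $\mathcal K_J$ with a basis of unipotent parabolic character sheaves. Induction from the proper subsets of $J$ gives an ideal $\tilde{\mathcal K}_J$. The structure of the quotient was announced in [L06, 36.16] and established in [L25, 2.15, 3.5]. It is either zero or an Iwahori–Hecke algebra of type $B$, with a basis given by cuspidal sheaves. The corresponding results for representations and for functions are in [L77] and [L03, §27].

This paper gives a shorter proof, for all $J$ and in every characteristic; see Theorems 2.6 and 3.2.

**0.2.** We regard characteristic functions as elements of the group algebra of $G(\mathbf F_q)$. Convolution then becomes multiplication, and induction becomes a sum of conjugates. The unipotent characters of the Levi subgroup give central idempotents of $\mathcal K_J$ whose sum is a unit element. The noncuspidal ones lie in $\tilde{\mathcal K}_J$, and the cuspidal one annihilates $\tilde{\mathcal K}_J$. So the quotient is the direct factor cut out by one idempotent, and its basis and multiplication can both be read off.

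The following parts of [L25] are then not needed:

- the study of induction on the individual pieces (1.9–1.12, 2.12–2.14);
- the inversion of character tables of Hecke algebras (2.5–2.7);
- the construction of bases of induced complexes (2.8–2.10);
- the separate treatment of factors of type $A$ by disconnected groups (2.11);
- the control of noncuspidal terms in products (3.3, 3.4).

As in [L25], we use the formal properties of $\mathcal K_J$ from [L06], the parameters found in [L77], and the comparison of ordinary character sheaves with almost characters. We quote the comparison for all unipotent character sheaves of a Levi subgroup, whereas [L25] quotes its cuspidal case together with the classification. No result proved in [L25] is used.

The idea of deducing identities in $\mathcal K_J$ from identities over finite fields is taken from [L25, 3.4]. The use of a trace form in 2.4 is adapted from [L06, 36.15]. The manipulations with idempotents are those of classical Harish-Chandra theory.

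**0.3.** The quadratic relations printed in [L25, 3.5] need two adjustments: a sign in the first factor, and a rescaling of the last generator. Theorem 3.2 includes both. Section 4 verifies them and serves no other purpose.

**0.4. Notation.** Fix a prime power $q_0$ and a square root of it in $\bar{\mathbf Q}_l$. We write $q=q_0^r$ and $\sqrt q=(\sqrt{q_0})^r$, and $F$ is the Frobenius map relative to $\mathbf F_q$. *A statement involving $q$ is asserted for all $r$ divisible by a suitable integer.* In particular $q$ may be taken large.

Let $G=Sp(V)$, with $\dim V=2n$, be defined over $\mathbf F_{q_0}$. Fix a split maximal torus and a Borel subgroup containing it. The Weyl group has length function $l$ and simple reflections $I=\{s_1,\dots,s_n\}$, numbered along the Dynkin diagram so that $s_n$ belongs to the long root. The unipotent radical of a parabolic subgroup $Q$ is $U_Q$. For a finite group $\Gamma$ put $e_\Gamma=|\Gamma|^{-1}\sum_{g\in\Gamma}g$.

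## 1. Recollections

**1.1.** Let $J\subset I$ and let $P=LU$ be the standard parabolic subgroup of type $J$, with $U=U_P$. Let $Z_J$ be the variety of pairs $(P',gU_{P'})$ with $P'$ conjugate to $P$ and $g\in G$. The group $G$ acts on it by conjugation.

Consider the pairs $(B,g)$, with $B$ a Borel subgroup, for which $gBg^{-1}$ and $B$ have a given relative position. They map to $Z_J$ by $(B,g)\mapsto(P',gU_{P'})$, where $B\subset P'$. The simple perverse constituents of the resulting direct images with compact support of $\bar{\mathbf Q}_l$ are the *unipotent character sheaves* (UCS). The same definition, with $J$ the set of all simple reflections, gives the UCS on any connected reductive group.

Let $\mathcal D_J$ consist of the mixed complexes on $Z_J$, defined over some $\mathbf F_q$, whose geometric perverse constituents are UCS. Let $\mathcal K_J$ be the $\mathbf Q(v)$-vector space with basis the UCS. For $C\in\mathcal D_J$ put
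$$gr(C)=\sum_{A,j,h}(-1)^j\,\bigl(\text{multiplicity of $A$ in the weight $h$ part of }{}^pH^jC\bigr)\,v^hA .$$

**1.2.** The convolution $C*C'$ is the direct image with compact support of $C\boxtimes C'$, restricted to composable pairs, under
$$\bigl((P',gU_{P'}),(gP'g^{-1},g'U_{gP'g^{-1}})\bigr)\mapsto(P',g'gU_{P'}).$$
For $K\subset J$ put $f_{K,J}=d_!c^*$. Here $c$ and $d$ send a triple $(Q',P',gU_{P'})$, with $Q'\subset P'$ of types $K$ and $J$, to $(Q',gU_{Q'})$ and $(P',gU_{P'})$ respectively. We need three formal facts.

(a) These operations preserve the categories $\mathcal D$. Through $gr$ they induce an associative product on $\mathcal K_J$ and linear maps $f_{K,J}:\mathcal K_K\to\mathcal K_J$. The subspace $\tilde{\mathcal K}_J=\sum_{K\subsetneq J}f_{K,J}\mathcal K_K$ is a two-sided ideal. See [L06, 36.4, 36.9, 36.11].

(b) For $\Omega\in P\backslash G/P$ let $Z^\Omega$ be the union of the orbits of the points $(P,gU)$ with $g\in\Omega$. Let $\mathcal K^\Omega$ be spanned by the $gr(C)$ with $C$ zero outside $Z^\Omega$. Then $\mathcal K_J=\bigoplus_\Omega\mathcal K^\Omega$. This is a coarsening of the decomposition in [L06, 36.8].

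(c) Let $\tau:\mathcal K_J\to\mathbf Q(v)$ be the linear form obtained by restricting a complex to the subvariety $\{(P',U_{P'})\}$ of $Z^P$ and taking $\sum_{j,h}(-1)^jv^h\dim(H^j_c)_h$. If $\tau(\xi*\xi')=0$ for all $\xi'$, then $\xi=0$. Indeed, after a permutation of columns, the matrix of this pairing is the identity modulo $v^{-1}\mathbf Z[v^{-1}]$. See [L06, 36.4(f), 36.9(g)].

**1.3.** Let $H$ be the quotient of $L$ by its connected centre. Call $J$ *cuspidal* if
$$J=\{s_{t+1},\dots,s_n\}\quad\text{with}\quad m:=n-t=k^2+k\quad\text{for some integer }k\ge0 .$$

In this case $V=V'\oplus V''$, an orthogonal sum with $\dim V''=2m$, and $L=S\times H$, where $S$ is a maximal torus of $Sp(V')$ and $H=Sp(V'')$. The group $\mathcal W=N_G(L)/L$ is the Weyl group of $Sp(V')$. We view it inside the Weyl group of $G$ and choose representatives $\dot w\in Sp(V')(\mathbf F_{q_0})$, with $\dot1=1$. These centralize $H$.

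The group $\mathcal W$ has type $B_t$, with generators $s_1,\dots,s_{t-1},s'_t$ and length function $l'$. Let $\nu(w)$ be the number of occurrences of $s'_t$ in a reduced expression of $w$, that is, the number of sign changes of $w$. Counting roots gives
$$l(w)=l'(w)+2m\,\nu(w).\tag{a}$$

If $J$ is not cuspidal we only need the identity double coset, and we put $\mathcal W=\{1\}$.

For $w\in\mathcal W$ let $X_w\subset U$ be the product of the root subgroups for the roots $\alpha>0$ with $w^{-1}\alpha<0$. Each element of $P\dot wP$ is uniquely $u\dot wg$ with $u\in X_w$ and $g\in P$. Let $p_w(u\dot wg)$ be the image of $g$ in $H$. The map $p_w$ is invariant under left and right translation by $U$, and equivariant for conjugation by $P$.

Thus a shifted UCS $A$ on $H$, with a mixed structure, defines an equivariant complex on $Z^{P\dot wP}$ whose inverse image on $P\dot wP$ is $p_w^*A$. Let $A(w)$ be its extension by zero. The UCS on $\dot wL$ are, up to shift, the inverse images of those on $H$. Therefore [L04, §4] and [L06, 36.2, 36.3, 36.8] give:

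(b) $A(w)\in\mathcal D_J$. As $A$ runs through the UCS on $H$, the elements $gr(A(w))$ form a basis of $\mathcal K^{P\dot wP}$.

**1.4.** Let $\mathfrak U_J$ be the set of unipotent characters of $H^F$. We also view them as characters of $L^F$ and $P^F$. The usual labelling by partitions and symbols identifies the sets $\mathfrak U_J$ for different $q$. We recall from [L77, L84]:

(a) The degrees $\rho(1)$ are polynomials in $q$. A noncuspidal $\rho\in\mathfrak U_J$ occurs in the Harish-Chandra induction of some $\rho'\in\mathfrak U_K$, $K\subsetneq J$, with multiplicity independent of $q$.

(b) The set $\mathfrak U_J$ contains a cuspidal character exactly when $J$ is cuspidal. This character $\chi$ is then unique, hence integer valued. By [L77, (8.11.1)] we have $|H^F|/\chi(1)=2^k\,\mathbf P(q)$, where
$$\mathbf P(x)=x^{\,m^2-\sum_{i=1}^k i(2i-1)}\prod_{j=1}^{2k}(x^j+1)^{2k+1-j}.$$

The almost characters $R_\rho$, for $\rho\in\mathfrak U_J$, are obtained from the unipotent characters by the Fourier matrix. This matrix is rational, invertible and independent of $q$. The coefficient of $\chi$ in $R_\chi$ is $2^{-k}$. The comparison theorem reads as follows.

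(c) The UCS on $H$, each shifted by minus the dimension of its support, can be indexed as $A_\rho$ $(\rho\in\mathfrak U_J)$ and given mixed structures so that $A_\rho$ has characteristic function $R_\rho$ for every $q$. If $J$ is cuspidal, the cuspidal UCS gives $A_\chi$.

For simple adjoint groups, equality up to a scalar is Shoji's theorem [S, II, 3.2]; see also [G, 2.7]. With the stated shift, the scalar is raised to the power $r$ under an extension of degree $r$ [G, 2.8, 3.4]. It can therefore be absorbed in the mixed structure. One passes to $H$ by external products and by inverse image from the adjoint group; see [L85, §17] and [DL, 7.10].

For cuspidal $J$ we set
$$A^w=gr(A_\chi(w))\in\mathcal K_J\qquad(w\in\mathcal W).$$
These are the elements $A_t^w$ of [L25, 3.4], with the same normalization. We index them by the double coset containing $g$. The opposite convention for relative position replaces $w$ by $w^{-1}$.

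## 2. The cuspidal idempotent

**2.1.** Consider families $(a_q)$ with $a_q\in\bar{\mathbf Q}_l[G^F]$. We identify two families if they agree in the sense of 0.4. They form a $\mathbf Q(v)$-algebra in which $v$ acts as $\sqrt q$.

The characteristic function $\varphi_C$ of $C\in\mathcal D_J$ is $G^F$-invariant, because the UCS are equivariant and $G$ is connected. It is therefore determined by the family
$$[C]=|U^F|^{-1}\sum_{g\in G^F}\varphi_C(P,gU)\,g .$$
Let $\mathcal M_J$ be the $\mathbf Q(v)$-span of these families. By construction:

(a) Every $a\in\mathcal M_J$ commutes with $P^F$ and satisfies $a\,e_{U^F}=a$.

Let $K\subset J$ and let $Q\subset P$ be the standard parabolic subgroup of type $K$. For $C,C'\in\mathcal D_J$ and $C''\in\mathcal D_K$, the trace formula and $G^F$-invariance give
$$\varphi_{C*C'}(P,hU)=\sum_{g\in G^F/U^F}\varphi_C(P,gU)\,\varphi_{C'}(P,g^{-1}hU),$$
$$\varphi_{f_{K,J}C''}(P,hU)=\sum_{g\in P^F/Q^F}\varphi_{C''}(Q,g^{-1}hgU_Q).$$
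In other words,
$$[C*C']=[C][C'],\qquad [f_{K,J}C'']=f([C'']),\qquad\text{where }\ f(a)=\frac{|U_Q^F|}{|U^F|}\sum_{g\in P^F/Q^F}gag^{-1}.\tag{b}$$
In particular $\mathcal M_J$ is an algebra.

**2.2.** We show:

(a) *There is a surjective homomorphism of $\mathbf Q(v)$-algebras $\gamma:\mathcal M_J\to\mathcal K_J$ with $\gamma[C]=gr(C)$. It satisfies $\gamma f=f_{K,J}\gamma$.*

By 1.2(a) and 2.1(b), it suffices to check that $\sum c_i[C_i]=0$ implies $\sum c_i\,gr(C_i)=0$. We may assume that $c_i\in\mathbf Z[v]$. A shift multiplies both $[C]$ and $gr(C)$ by $-1$, and the Tate twist $(-1/2)$ multiplies both by $v$. Taking a direct sum, we reduce to a relation $[C]=0$.

Then $\varphi_C$ vanishes over every finite extension of some finite field. By Chebotarev's theorem, in the form [La, 1.1.2], the class of $C$ in the Grothendieck group over that field is zero. Hence $gr(C)=0$, and (a) follows.

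**2.3.** For $w\in\mathcal W$ and a class function $\phi$ on $H^F$ put
$$[\phi,w]=|U^F|^{-1}\sum_{g\in(P\dot wP)^F}\phi(p_w(g))\,g=\sum_{u\in X_w^F}u\dot w\,[\phi,1].$$
By 1.4(c) we have $[A_\rho(w)]=[R_\rho,w]$. Inverting the Fourier matrix and using 1.3(b), we obtain:

(a) *The families $[\rho,w]$, $\rho\in\mathfrak U_J$, lie in $\mathcal M_J$. For fixed $w$, their images under $\gamma$ form a basis of $\mathcal K^{P\dot wP}$.*

Since $\rho(1)/|L^F|$ is a nonzero rational function of $q$, the algebra $\mathcal M_J$ contains
$$e_\rho=\frac{\rho(1)}{|L^F|}\,[\rho,1]=\frac{\rho(1)}{|P^F|}\sum_{g\in P^F}\rho(g)\,g .$$
These are distinct primitive central idempotents of $\bar{\mathbf Q}_l[P^F]$. By 2.1(a) they are central in $\mathcal M_J$. The orthogonality relations give
$$[\phi,w]\,e_\rho=\langle\phi,\rho\rangle\,[\rho,w].\tag{b}$$
Thus the elements $E_\rho=\gamma(e_\rho)$ are orthogonal central idempotents of $\mathcal K_J$, and they form a basis of $\mathcal K^P$.

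**2.4.** We show:

(a) *The element $\mathbf 1=\sum_{\rho\in\mathfrak U_J}E_\rho$ is a unit element of $\mathcal K_J$.*

First, $\tau(\mathbf 1*\eta)=\tau(\eta)$ for all $\eta\in\mathcal K_J$. For $\eta\in\mathcal K^P$ this holds because $\mathbf 1*\eta=\eta$ by 2.3. For $\eta\in\mathcal K^\Omega$ with $\Omega\ne P$, both sides vanish: we have $\mathcal K^P*\mathcal K^\Omega\subset\mathcal K^\Omega$ since $P\Omega=\Omega$, and $\tau$ is zero on $\mathcal K^\Omega$. These cases suffice by 1.2(b).

Taking $\eta=\xi*\xi'$ gives $\tau((\mathbf 1*\xi-\xi)*\xi')=0$ for all $\xi,\xi'$. Hence $\mathbf 1*\xi=\xi$ by 1.2(c). As $\mathbf 1$ is central, (a) follows.

**2.5.** Put $e=e_\chi$ if $J$ is cuspidal, and $e=0$ otherwise. Let $E=\gamma(e)$. We show:

(a) *$\tilde{\mathcal K}_J$ is the kernel of $\xi\mapsto E*\xi$. Hence $\mathcal K_J=\tilde{\mathcal K}_J\oplus E*\mathcal K_J$ as algebras.*

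Let $K\subsetneq J$, let $Q$ be as in 2.1, and let $a\in\mathcal M_K$. Cuspidality gives $e_{U_Q^F}\,e=0$, so $ae=0$ by 2.1(a) applied to $K$. Since $e$ commutes with $P^F$, formula 2.1(b) gives $f(a)e=0$. Applying $\gamma$, we see that $E$ annihilates $\tilde{\mathcal K}_J$.

Next let $\rho\in\mathfrak U_J$ be noncuspidal. Choose $K$ and $\rho'\in\mathfrak U_K$ as in 1.4(a), and let $N>0$ be the multiplicity. Form $[\rho',1]\in\mathcal M_K$. By 2.1(b) and the formula for an induced character,
$$f([\rho',1])=|U^F|^{-1}\sum_{g\in P^F}\bigl(\operatorname{Ind}_{Q^F}^{P^F}\rho'\bigr)(g)\,g .$$
Therefore $f([\rho',1])\,e_\rho=N[\rho,1]$. Applying $\gamma$ and using that $\tilde{\mathcal K}_J$ is an ideal, we get $E_\rho\in\tilde{\mathcal K}_J$.

Finally, if $E*\xi=0$, then 2.4(a) gives
$$\xi=\sum_{\rho\text{ noncuspidal}}E_\rho*\xi\in\tilde{\mathcal K}_J .$$
This proves (a).

**Theorem 2.6.** *If $J$ is not cuspidal, then $\mathcal K_J/\tilde{\mathcal K}_J=0$. If $J$ is cuspidal, the images of the $A^w$, $w\in\mathcal W$, form a basis of $\mathcal K_J/\tilde{\mathcal K}_J$.*

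This is [L25, 2.15], with the cuspidal subspaces written out as in [L25, 2.13].

*Proof.* The first assertion is 2.5(a) with $E=0$. Let $J$ be cuspidal. We compute $E*\mathcal K^\Omega$ for each $\Omega$.

Suppose that $\Omega$ is not of the form $P\dot wP$ with $w\in\mathcal W$, and let $g\in\Omega^F$. Then $Q=(P\cap gPg^{-1})U$ is a parabolic subgroup properly contained in $P$, with $U_Q=U(P\cap gUg^{-1})$. Hence
$$ege=e\,e_{U_Q^F}\,ge=0 .$$
If $C$ is zero outside $Z^\Omega$, it follows that $e[C]=e[C]e=0$. Thus $E*\mathcal K^\Omega=0$.

For $\Omega=P\dot wP$, statements 2.3(a) and 2.3(b) show that $E*\mathcal K^\Omega$ is the line in $\mathcal K^\Omega$ spanned by $\gamma[\chi,w]$. They also give
$$E*A^w=\gamma([R_\chi,w]\,e)=2^{-k}\,\gamma[\chi,w].\tag{a}$$
By 1.2(b), the elements $E*A^w$ form a basis of $E*\mathcal K_J$. Now apply 2.5(a). ∎

## 3. The Hecke relations

**3.1.** From now on $J$ is cuspidal. For $w\in\mathcal W$ put
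$$\theta_w=\frac{\chi(1)}{|L^F|}\,[\chi,w]=\sum_{u\in X_w^F}u\dot w\,e\ \in\mathcal M_J .$$
We have $\theta_1=e$ and $e\theta_w=\theta_we=\theta_w$.

If $l'(ww')=l'(w)+l'(w')$, then $l(ww')=l(w)+l(w')$ by 1.3(a). So $X_{ww'}=X_w\cdot\dot wX_{w'}\dot w^{-1}$, with uniqueness of expression. Since $ze=e$ for $z\in S^F$, we get
$$\theta_w\theta_{w'}=\theta_{ww'}\qquad\text{if } l'(ww')=l'(w)+l'(w').\tag{a}$$

Right multiplication by $\theta_w$ on $\bar{\mathbf Q}_l[G^F]e\cong\operatorname{Ind}_{P^F}^{G^F}(\chi)\otimes\chi^*$ is the standard intertwining operator attached to $w$. The quadratic relations for these operators are known [L77]; see also [HL] and [L03, 27.9]. For each generator $\sigma$ of $\mathcal W$ there is a scalar $\lambda_\sigma\neq0$ such that
$$(\lambda_\sigma^{-1}\theta_\sigma+e)(\lambda_\sigma^{-1}\theta_\sigma-q_\sigma e)=0,\qquad q_{s_i}=q,\quad q_{s'_t}=q^{2k+1}.\tag{b}$$
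We check in 4.1 that one can take
$$\lambda_{s_i}=1,\qquad\lambda_{s'_t}=(-q)^{k^2}.\tag{c}$$

As in [L25, 3.2], rescale convolution by setting
$$\xi\mathbin{\ddot *}\xi'=\kappa^{-1}\,\xi*\xi',\qquad\kappa=(v^2-1)^t\,\mathbf P(v^2).$$

**Theorem 3.2.** *The algebra $(\mathcal K_J/\tilde{\mathcal K}_J,\ddot *)$ has unit element $A^1$, and*
$$A^w\mathbin{\ddot *}A^{w'}=A^{ww'}\qquad\text{if } l'(ww')=l'(w)+l'(w').$$
*The elements $T_w=(-v^2)^{-k^2\nu(w)}A^w$ satisfy the same rule, together with*
$$(T_{s_i}+T_1)\mathbin{\ddot *}(T_{s_i}-v^2T_1)=0\qquad(1\le i<t),$$
$$(T_{s'_t}+T_1)\mathbin{\ddot *}(T_{s'_t}-v^{2(2k+1)}T_1)=0\qquad(t\ge1).$$
*It is therefore the Iwahori–Hecke algebra of type $B_t$ over $\mathbf Q(v)$ with parameters $v^2,\dots,v^2,v^{2(2k+1)}$, and $(T_w)$ is its standard basis.*

*Proof.* By 2.5(a), the map $\xi\mapsto\kappa^{-1}E*\xi$ induces an isomorphism of algebras
$$(\mathcal K_J/\tilde{\mathcal K}_J,\ddot *)\ \xrightarrow{\ \sim\ }\ (E*\mathcal K_J,*).$$
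By 1.4(b) we have $2^{-k}|L^F|/\chi(1)=(q-1)^t\,\mathbf P(q)$. So 2.6(a) says that this isomorphism takes $A^w$ to $\gamma(\theta_w)$. The relations follow by applying $\gamma$ to 3.1. The $T_w$ form a basis by Theorem 2.6, which gives the last assertion. ∎

## 4. Complements on the normalization

**4.1.** We prove 3.1(c). Let $\sigma$ be a generator of $\mathcal W$, and write $\theta=\theta_\sigma$ and $X=X_\sigma$. By 3.1(b),
$$\theta^2=a\theta+be,\qquad a=\lambda_\sigma(q_\sigma-1),\qquad b=\lambda_\sigma^2q_\sigma .$$
Let $\psi$ be the function $\chi\circ p_\sigma$, extended by zero to $G^F$. Then
$$\theta=\frac{\chi(1)}{|P^F|}\sum_{g\in G^F}\psi(g)\,g,\qquad\theta^2=\sum_{u\in X^F}u\dot\sigma\theta .$$
Comparing the coefficients of $1$ and of $\dot\sigma$ gives
$$b=q^{l(\sigma)},\qquad a\,\chi(1)=\sum_{u\in X^F}\psi(\dot\sigma^{-1}u\dot\sigma).\tag{a}$$

The group $X^0=X\cap Sp(V')$ is a root subgroup. For $1\ne u\in X^0$, the Bruhat decomposition in $SL_2$ gives $\dot\sigma^{-1}u\dot\sigma\in X^0\dot\sigma SX^0$. So the terms of (a) with $u\in X^0$ contribute $(q-1)\chi(1)$. If $\sigma=s_i$ with $i<t$, or if $k=0$, then $X=X^0$. In these cases $a=q-1$ and $b=q$, and we can take $\lambda_\sigma=1$.

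Now let $\sigma=s'_t$ and $k>0$. Then $b=q^{2m+1}$, so
$$\lambda_\sigma=\epsilon(-q)^{k^2}\qquad\text{with }\epsilon=\pm1.$$
The summand in (a) is an integer and is invariant under conjugation of $u$ by $H^F$. We have $X/X^0\cong V''$ equivariantly, and $H^F$ is transitive on the $q^{2m}-1$ nonzero rational vectors of $V''$. Hence every orbit outside $X^0$ has cardinality divisible by $q+1$, and
$$(a-q+1)\,\chi(1)\equiv0\pmod{q+1}.$$

Here $a-q+1\equiv2-2\epsilon\pmod{q+1}$. Moreover $2^k\chi(1)=D(q)$, where
$$D(x)=\mathbf P(x)^{-1}\,x^{m^2}\prod_{i=1}^m(x^{2i}-1)\in\mathbf Z[x].$$
The polynomial $\mathbf P$ vanishes at $-1$ to order $2+4+\dots+2k=m$, so $D(-1)\ne0$. Thus $q+1$ divides $(2-2\epsilon)D(-1)$. As $q$ is large, this forces $\epsilon=1$, and 3.1(c) is proved.

**4.2.** In [L25, 3.5] the quadratic relations are printed with first factor $A^\sigma-A^1$, and without rescaling $A^{s'_t}$. The need for a plus sign is already visible for $k=0$, where the algebra is the usual Iwahori–Hecke algebra. The rescaling is forced by 4.1(a): the coefficient of $A^1$ in $A^{s'_t}\mathbin{\ddot *}A^{s'_t}$ is $v^{2(2k^2+2k+1)}$. The type, the parameters and the unit element are those stated in [L25].
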